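# Minimal interval exchanges with flips: Minkowski dimension $n-\frac32$ and Hausdorff dimension above $n-2$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *signed permutation* $\pi$ on $n\ge2$ letters consists of two orderings of the letters, the top and bottom rows, and a set of *flipped* letters, which we bar in the bottom row. Given $\lambda\in\mathbb R^n_+$, put $|\lambda|=\sum\lambda_\alpha$ and cut $I=(0,|\lambda|)$ into open intervals $I_\alpha$ of lengths $\lambda_\alpha$, in the top order. The map $T=T_{\pi,\lambda}$ rearranges them in the bottom order and reverses the flipped ones. It is a bijection $I\setminus S\to I\setminus S'$, where $|S|=|S'|=n-1$.

Following [ST, Remark 1], we call $T$ *minimal* if every forward or backward orbit that is defined for all time is dense. Section 6 shows that the stricter convention of [LS] gives the same results. The parameter space consists of the pairs $(\pi,\lambda)$ with at least one flip and $|\lambda|=1$. It is a finite union of $(n-1)$-simplices, with Lebesgue measure Leb. Let $MF_n$ be the set of minimal parameters, and write $Z^\delta$ for the $\delta$-neighbourhood of a set $Z$.

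**Known results.** Nogueira [No] proved that almost every interval exchange with flips has a periodic point. Skripchenko and Troubetzkoy [ST] proved
$$n-2\le\dim_H MF_n<n-1 .$$
Fougeron [Fo] obtained an upper estimate through simplicial systems, which also covers linear involutions. To my knowledge, no positive bound on the codimension that is uniform in $n$ was known, and neither was any lower bound exceeding $n-2$.

**New results.** We improve both bounds, and we compute the Minkowski (box) dimension for $n\ge 6$.

**Theorem A.** Let $n\ge2$, and let $P_N$ be the set of parameters with no periodic point of period at most $N$. Then
$$\operatorname{Leb}\big((P_N)^{1/N^2}\big)\le C_n/N .$$
Consequently $\operatorname{Leb}(MF_n^\delta)=O(\delta^{1/2})$, the measure $\mathcal H^{n-3/2}(MF_n)$ is finite, and $\dim_H MF_n\le n-\frac32$.

**Theorem B.** There is an absolute constant $\varepsilon_0>0$ such that for all $n\ge6$,
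$$n-2+\varepsilon_0\le\dim_H MF_n\le n-\tfrac32 .$$

**Theorem C.** For $n\ge6$ we have $\operatorname{Leb}(MF_n^\delta)\asymp\delta^{1/2}$ as $\delta\to0$. In particular, the Minkowski dimension of $MF_n$ exists and equals $n-\frac32$.

Theorem A is a quantitative form of Nogueira's theorem, and Theorem C shows that it is sharp. The lower bounds are proved for explicit six-letter permutations. They pass to $n>6$ by subdividing an interval, as the definition of $MF_n$ in [ST] allows. We do not compute $\varepsilon_0$, and the exact Hausdorff dimension remains open.

**Methods.** Theorem A comes from counting Rauzy graphs, viewed as graphs of bounded complexity as in [Bo]. A flip lowers the number of free edge lengths from $n$ to $n-1$. Short cycles are handled by twisting, like the cylinders in the volume estimates of [MS]. Theorem B uses repeated splittings into two tori, in the spirit of [MS, Ch]. Its strict inequality comes from a series that diverges at the critical exponent, an idea going back to Beardon [Be]. Theorem C also uses Kerckhoff's distortion estimate [Ke] and Veech's suspension data [V2].

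## 2. Proof of Theorem A

Implied constants in this section depend only on $n$. Fix $\pi$ with at least one flip, and fix $N\ge2$. Call $\lambda\in\mathbb R^n_+$ *admissible* if $|\lambda|\le1$ and $T$ has no periodic point of period at most $2n(N+1)$. We prove that
$$\text{the }N^{-2}\text{-neighbourhood of the admissible set in }\mathbb R^n\text{ has volume }O(1/N).\tag{1}$$
Periods do not change when $\lambda$ is rescaled, so (1) gives the first assertion of Theorem A. The others follow because $MF_n\subset P_N$ for every $N$.

### 2.1. Cells, towers, chains and walls

Let $\lambda$ be admissible. Put $S_k=\{x: T^ix\in S\text{ for some }0\le i<k\}$. The components of $I\setminus S_k$ are the nonempty sets of points with a prescribed itinerary of length $k$. The map $T$ sends the components of $I\setminus S_{N+1}$ bijectively onto those of $I\setminus(S_N\cup S')$. Hence
$$m:=|S'\setminus S_N|=|S_{N+1}\setminus S_N|\le n-1 .$$
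Removing, and then adding, one point at a time, choose sets
$$S_N\cup S'=\Sigma_0\supset\dots\supset\Sigma_m=S_N\subset\dots\subset\Sigma_{2m}=S_{N+1}.$$
We call the removals *merges* and the additions *splits*. Put $\ell=2m+1$. On $I\times\{0,\dots,2m\}$ define
$$\hat T(x,j)=(x,j+1)\quad(j<2m),\qquad \hat T(x,2m)=(Tx,0).$$

A *cell* of level $j$ is a component of $(I\setminus\Sigma_j)\times\{j\}$. Its endpoints are *cut points*, and its two *ends* are its one-sided germs at these points. Each level has at most $n(N+1)$ cells.

Draw an arrow $J\to J'$ if $\hat TJ\cap J'\ne\emptyset$, and call it *plain* if $\hat TJ=J'$. The other arrows come in pairs, one pair for each merge or split. Along each of these, exactly one end of $J$ is mapped to an end of $J'$.

There is no cycle of plain arrows, and no periodic orbit of germs consisting entirely of ends. Either would give a periodic point of period at most $2n(N+1)$. We use three decompositions.

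* A *tower* is a maximal sequence of cells joined by plain arrows. One tower starts at each merge and two start at each split, so there are $3m$ towers.
* A *chain* is a maximal $\hat T$-orbit segment of ends. Two chains start at each split and none start elsewhere, so there are $2m$ chains.
* A *wall* is a maximal $\hat T$-orbit segment of interior cut points. We also regard $\{0\}\times\{0,\dots,2m\}$ and $\{|\lambda|\}\times\{0,\dots,2m\}$ as two boundary walls.

The *length* of each of these is its number of elements. An interior wall runs from a split to $S\times\{2m\}$, or from $S'\times\{0\}$ to a merge, or from $S'\times\{0\}$ to $S\times\{2m\}$. Walls of the last kind are *connections*, and there are $|S'\cap S_N|=n-1-m$ of them. The length of every other wall is determined by $N$, $m$, its kind, and its first and last levels.

Towers and interior walls have two sides, and boundary walls have one. Each side is a segment of a chain. Every chain is a concatenation of tower sides, and it is also a concatenation of wall sides.

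Let $r\in\mathbb Z^{2m+n-1}$ list the lengths of the towers and connections. Its entries are positive and $O(N)$. Computing the length of each chain in both ways gives $2m$ equations
$$\mathsf Mr=\mathsf b.\tag{2}$$
The left side of each equation is the total length of the tower sides in the chain, minus that of the connection sides. The right side is the total length of the remaining wall sides.

**Lemma 1.** The matrix $\mathsf M$ has rank $2m$. Hence $\dim\ker\mathsf M=n-1$.

*Proof.* A linear relation between the rows is a function $\varphi$ on chains that takes opposite values on the two sides of each tower and of each connection. For a cell $J$ put
$$u(J)=\varphi(\text{left end of }J)=-\varphi(\text{right end of }J).$$
Every arrow $J\to J'$ carries some end to an end. So $u(J')=\pm u(J)$, where the sign is the slope of $\hat T$ on $J$.

The function $u$ has no jump at an interior cut point exactly when $\varphi$ takes opposite values on the two sides of the wall through that point. For connections this holds by assumption. For any other interior wall it holds because $u$ has no jump at its split or merge.

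Thus $u$ is constant on each level, and the arrows from level $j$ to level $j+1$ show that these constants agree. An arrow from level $2m$ over a flipped interval now gives $u=0$. Hence $\varphi=0$. ∎

### 2.2. Short cycles

A simple directed cycle $\gamma$ of cells is a union of towers. It has $\ell\,p(\gamma)$ cells for some integer $p(\gamma)$. Call it *short* if $2p(\gamma)\le N$.

**Lemma 2.** Distinct short cycles are disjoint. For each short cycle $\gamma$ there is a nonzero vector $v_\gamma\in\ker\mathsf M$, supported on the towers of $\gamma$, whose entries lie in $\{0,\pm1\}$ and sum to zero.

*Proof.* Follow an infinite directed path from a cell $J$. At each cell of level $2m$, record the letter of the interval containing it. This gives a sequence $\alpha_0\alpha_1\dots$.

Arrows leaving levels below $2m$ preserve the itinerary of length $N$, and arrows leaving level $2m$ shift itineraries. So the points of $J$ have itinerary beginning with $\alpha_0\dots\alpha_{N-1}$, and the successive cells of level $2m$ are those with itineraries $\alpha_i\dots\alpha_{i+N}$. These cells determine the path, since merges involve no choice forwards and splits involve none backwards.

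Two short cycles through $J$ give sequences with periods $p,p'$ that agree in their first $N\ge p+p'$ letters. Such sequences are equal by the Fine–Wilf theorem [FW]. So the cycles coincide.

Now let $\gamma$ be short, put $p=p(\gamma)$, and let $g$ be the composition of the branches $\alpha_0,\dots,\alpha_{p-1}$ of $T$. On a cell of $\gamma$ we have $T^{2p}=g^2$. By admissibility, $g$ is not a reflection. We can therefore orient the cells of $\gamma$ consistently, and speak of its left and right sides.

Let $e_1,\dots,e_k$ be the towers of $\gamma$ in cyclic order. In passing from $e_i$ to $e_{i+1}$, the chain on exactly one side is interrupted. Put $\epsilon_i=1$ if this is the left side, and $\epsilon_i=0$ otherwise. Both values occur, since there is no periodic orbit of ends.

Set $v_\gamma(e_i)=\epsilon_i-\epsilon_{i-1}$. This vector is nonzero and has sum zero. Over a maximal run of towers with uninterrupted left side, its sum telescopes to $1-1=0$. Over such a run on the right, it telescopes to $0-0=0$. The relevant side of each run lies in a single chain, so $\mathsf Mv_\gamma=0$. ∎

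### 2.3. Types

Number the towers, walls and chains, and label their sides. The *skeleton* of $\lambda$ records:

* the number $m$, and the kind and the first and last levels of each wall;
* which points of $S'$ and $S$, counted from the left, begin and end each wall, and which boundary wall is at $0$;
* the two ordered lists of sides that make up each chain;
* the towers in each short cycle $\gamma$, and the vector $v_\gamma$.

There are $O(1)$ skeletons, and for fixed $N$ each determines the system (2). The *type* of $\lambda$ is its skeleton together with $r$.

**Lemma 3.** Each type determines linear forms $w_e$, one for each tower, and $z_c$, one for each connection, with the following properties. They have integer coefficients of size $O(N)$, and together they span $(\mathbb R^n)^*$. For every $\lambda$ of that type, $w_e(\lambda)$ is the width of the cells of $e$, and $z_c(\lambda)=0$.

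*Proof.* The two lists for each chain, with their lengths, tell us which cut point lies at each end of each cell. So the type determines the order of the cut points on each level. In particular it determines which $I_\alpha$ contains each cut point of level $2m$, and hence the itinerary of each wall.

For $\mu\in\mathbb R^n$, define the formal endpoints of the intervals and of their images by partial sums of $\mu$. These give formal branches $x\mapsto\pm x+c_\alpha(\mu)$, where each $c_\alpha$ has bounded integer coefficients. Assign a formal position to every cut point as follows.

* On a wall ending in $S$, pull back the formal endpoint along the itinerary.
* On a wall ending at a merge, use the formal position of its initial point in $S'$.
* On the boundary walls, use $0$ and $\sum\mu_\alpha$.

Let $w_e$ be the formal width of the first cell of $e$. Let $z_c$ be the position assigned to the first point of $c$, minus its formal position as a point of $S'$. All the assertions except spanning are now clear.

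Suppose all these forms vanish at $\mu$. Since every $z_c(\mu)=0$, formal positions are respected whenever $\hat T$ maps an end to an end. So formal widths are constant along towers, and they all vanish. Summing over the cells of level $2m$ in $I_\alpha$ gives $\mu_\alpha=0$. ∎

### 2.4. Summation

Fix a skeleton with short cycles $\gamma_1,\dots,\gamma_k$, and write $p_i=p(\gamma_i)$. Choose a tower $e_i$ in the support of $v_{\gamma_i}$.

*The volume of one type.* Give each arrow $J\to J'$ the weight $|\hat TJ\cap J'|$. Inflow and outflow at $J$ both equal $|J|$, so these weights decompose into simple cycles:
$$|J|=\sum_{\gamma\ni J}t_\gamma,\qquad t_\gamma\ge0,\qquad \sum_\gamma t_\gamma\, p(\gamma)=|\lambda|\le1 .$$
The cycles that are not short have total weight at most $2/N$. Since short cycles are disjoint, at $\lambda$ we have
$$w_{e_i}=O(1/p_i),\qquad w_e-w_{e_i}=O(1/N)\ \ (e\subset\gamma_i),\qquad w_e=O(1/N)\ \ (\text{all other }e),$$
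and also $z_c=O(1/N)$. By Lemma 3, these bounds persist within distance $N^{-2}$ of $\lambda$.

Choose $n$ independent forms among those just estimated. Their determinant is a nonzero integer, and $p_i\le N$. So the $N^{-2}$-neighbourhood of the set of vectors of this type has volume
$$O\Big(N^{-(n-k)}\prod_{i=1}^k p_i^{-1}\Big).\tag{3}$$

*The sum over types.* Let $V\subset\ker\mathsf M$ be the $k$-dimensional span of the $v_{\gamma_i}$. By Lemma 1, the integer points of $\ker\mathsf M$ project to a lattice of rank $n-1-k$ in $\ker\mathsf M/V$. Hence the possible vectors $r$ lie in $O(N^{n-1-k})$ cosets of $V$.

On each coset the $p_i$ are constant, by Lemma 2, and $r$ is determined by the integers $r_{e_i}\in[1,\ell p_i]$. Therefore
$$\sum_r\prod_i p_i^{-1}=O(N^{n-1-k}).$$
Combining this with (3) and summing over skeletons proves (1), and with it Theorem A. ∎

## 3. Rauzy loops on six letters

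We use Rauzy induction with flips [No], at both ends of the interval.

A *right move* $w>l$ is possible when $w$ and $l$ are the last letters of the two rows, in either order, and $\lambda_w>\lambda_l$. It replaces $T$ by its first return map to $(0,|\lambda|-\lambda_l)$. The length $\lambda_w$ becomes $\lambda_w-\lambda_l$. The letter $l$ leaves the end of its row and is reinserted in that row:

* just to the right of $w$, if $w$ is not flipped;
* just to the left of $w$, with its sign changed, if $w$ is flipped.

*Left moves* are the mirror images. We abbreviate $w>l$ followed by $w>l'$ to $w>l,l'$. We also allow reflecting the interval and renaming letters.

A path of moves has a nonnegative unimodular matrix $W$, with $\lambda=W\lambda'$. A vector $\lambda$ follows the path exactly when $W^{-1}\lambda>0$. The entry $W_{\alpha\beta}$ counts the visits of the new interval $\beta$ to the old interval $\alpha$ before its first return. Appending the move $w>l$ adds column $w$ of $W$ to column $l$.

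Let $\Lambda_\pi$ be the cone of vectors that follow an infinite path from $\pi$ which can be cut into blocks with positive matrices. If a path leads from $\pi$ to $\pi'$, then $W\Lambda_{\pi'}\subset\Lambda_\pi$. The next lemma is standard.

**Lemma 4.** If $\lambda\in\Lambda_\pi$, then $T$ is minimal.

*Proof.* After $k$ blocks, $I$ is partitioned, up to a finite set, into Rokhlin towers over the induced intervals. Their widths tend to zero. Each tower of stage $k+1$ passes through every floor of stage $k$. So every infinite half-orbit that is not periodic is dense.

A periodic point would lie in an open interval of periodic points of bounded period. This is impossible, because the least height of the towers tends to infinity. ∎

Consider
$$\pi_0=\begin{pmatrix}C&B&D&E&A&F\\ D&C&F&\bar A&\bar B&E\end{pmatrix},$$
with lengths $(a,b,c,d,e,f)$. We also use the linear coordinates
$$t=(a,b),\qquad X=(d,\ b+c),\qquad Y=(a+b+e,\ a+f).$$

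**Torus loops.** The following four paths return to $\pi_0$, and each changes only one coordinate.

| side | moves | effect |
|---|---|---|
| L | $D>C,B$ | $X_1\mapsto X_1-X_2$ |
| L | $C>D$ | $X_2\mapsto X_2-X_1$ |
| R | $E>F,A$ | $Y_1\mapsto Y_1-Y_2$ |
| R | $F>E,B,A$ | $Y_2\mapsto Y_2-Y_1$ |

The two elementary matrices generate the monoid of nonnegative matrices in $SL_2(\mathbb Z)$. So for any two such matrices $U,V$ there is a loop with matrix
$$W_{U,V}(t,X,Y)=(t,UX,VY).$$
In length coordinates, $W_{U,V}\ge\mathrm{Id}$ entrywise.

**The bridge.** Starting from $\pi_0$, make the following moves.

| | side | moves | top | bottom | winner's new length |
|---|---|---|---|---|---|
| 1 | R | $F>E$ | $CBDEAF$ | $DCFE\bar A\bar B$ | $f-e$ |
| 2 | L | $D>C$ | $BCDEAF$ | $DCFE\bar A\bar B$ | $d-c$ |
| 3 | L | $B>D,C$ | $BCDEAF$ | $FE\bar A\bar B\bar C\bar D$ | $b-d$ |
| 4 | L | $F>B$ | $CDEABF$ | $FE\bar A\bar B\bar C\bar D$ | $d+f-b-e$ |
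| 5 | L | $C>F$ | $CDEABF$ | $E\bar A\bar B\bar C\bar F\bar D$ | $b+c+e-d-f$ |
| 6 | L | $E>C$ | $DCEABF$ | $E\bar A\bar B\bar C\bar F\bar D$ | $d+f-b-c$ |
| 7 | L | $D>E,A,B,C$ | $DCEABF$ | $\bar F\bar DCBA\bar E$ | $2d-a-b-c-e$ |
| 8 | R | $F>E$ | $DCEABF$ | $E\bar F\bar DCBA$ | $c-e$ |
| 9 | L | $E>D$ | $CDEABF$ | $E\bar F\bar DCBA$ | $a+e+f-d$ |
| 10 | R | $A>F$ | $CDEAFB$ | $E\bar F\bar DCBA$ | $a+e-c$ |

Now reflect, and rename $(D,F,B,A,E,C)$ as $(A,B,C,D,E,F)$. The result is $\pi_0$ again. In length coordinates, this loop has matrix
$$K=\begin{pmatrix}0&1&0&1&0&0\\3&2&2&1&2&2\\1&1&0&0&1&1\\3&2&1&1&2&2\\1&0&0&0&1&1\\2&1&1&0&2&1\end{pmatrix}.$$
We have $K^2>0$. So any product of two matrices of the form $W_{U,V}K$ is positive. In the coordinates $(t,X,Y)$, the map $K^{-1}$ is
$$\begin{aligned}t'&=(b+2X_1-X_2-Y_1,\ \ a+X_2-Y_1),\\ X'&=(Y_1-X_2,\ \ a+b-X_1+X_2-Y_1),\\ Y'&=(X_1-Y_1+Y_2,\ \ X_1-Y_2).\end{aligned}\tag{4}$$

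## 4. Proof of Theorem B for $n=6$

We show that every plane in a certain open family meets $\Lambda_{\pi_0}$ in a set of dimension greater than one. We need a standard count of Farey fractions.

**Lemma 5.** Let $0<\kappa<1$, and let $J$ be a compact interval of positive length disjoint from $(-1,1)$. Suppose $\theta$ is irrational, or is rational with denominator at least $1/\kappa$. Then there is $\beta>0$ such that, for all large $N$, the interval $J_N=\theta+J/N$ contains at least $\beta N$ reduced fractions with denominator in $[\beta N,\kappa N]$.

*Proof.* Suppose $\theta=p_0/q_0$ in lowest terms. Take the solutions of $pq_0-qp_0=\pm1$, with the sign of $J$. Then $q$ runs through a residue class modulo $q_0$, and $N(p/q-\theta)=\pm N/(qq_0)$. This lies in $J$ when $q/N$ lies in a fixed compact subinterval of $(0,1/q_0]$ of positive length. The claim follows.

Suppose $\theta$ is irrational, and put $H=\kappa N$. By Dirichlet's theorem, every point of the middle third of $J_N$ is within $1/(qH)$ of a reduced fraction $p/q$ with $q\le H$. These fractions tend to $\theta$, so their least denominator $q_N$ tends to infinity. In particular they lie in $J_N$ for large $N$.

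At most $4R^2|J_N|+1$ of them have $R\le q<2R$. Summing dyadically, those with $q\le H/100$ account for a set of measure at most
$$0.16\,|J_N|+\frac4{q_NH}\le\frac{|J_N|}6$$
for large $N$. Each remaining fraction accounts for measure at most $200/H^2$. So at least $|J_N|H^2/1200$ fractions remain. ∎

### 4.1. Planes and their children

Let $\mathcal A$ be the space of affine maps $\omega(t)=(t,X(t),Y(t))$ from $\mathbb R^2$ to $\mathbb R^6$. To each $\omega$ attach its *slopes*
$$\sigma=(\sigma_1,\sigma_2)=(X_1/X_2,\ Y_1/Y_2).$$

Given $N>0$ and $U,V$ as in Section 3, consider the affine map $NK^{-1}W_{U,V}^{-1}\,\omega$. Suppose its $t$-component is invertible, and call the inverse $\phi$. Then
$$\omega\circ\phi=N^{-1}W_{U,V}K\,\omega'\tag{5}$$
defines an element $\omega'\in\mathcal A$. We call $(\phi,\omega')$ a *child* of $\omega$. For fixed $N,U,V$, it depends continuously on $\omega$. Write $m(\phi)$ for the least singular value of the linear part $d\phi$.

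For $\mathbf p=(a,b,x,y,\xi,\zeta)$, define a plane in the coordinates $(t,X,Y)$ by
$$\Pi_{\mathbf p}(s_1,s_2)=\big((a,b),\ (s_1,\ x-\xi s_1),\ (s_2,\ y-\zeta s_2)\big).$$
Let $\omega_{\mathbf p}\in\mathcal A$ be $K^{-1}\Pi_{\mathbf p}$, reparametrized by its $t$-component. When $\xi=\zeta=0$, formula (4) gives $t=(b-x+2s_1-s_2,\ a+x-s_2)$, and then
$$\begin{aligned}X(t)&=\Big(a-t_2,\ \ \tfrac{3b-a}2-x+\tfrac{3t_2-t_1}2\Big),\\ Y(t)&=\Big(y-\tfrac{a+b}2+\tfrac{t_1+t_2}2,\ \ x-y+\tfrac{a-b}2+\tfrac{t_1-t_2}2\Big).\end{aligned}$$
So $\omega_{\mathbf p}$ is defined and depends smoothly on $\mathbf p$ near $\mathbf p_0=(0,8,11,5,0,0)$. For $\omega_0=\omega_{\mathbf p_0}$ we have
$$X(0)=(0,1),\qquad Y(0)=(1,2),\qquad d\sigma(0)=\begin{pmatrix}0&-1\\1/8&3/8\end{pmatrix}.$$
We record two further facts.

* **(F1)** Every $\omega_{\mathbf p}$ has $X_1(0)=a$, because $X_1'+t_2'=a$ in (4).
* **(F2)** Let $\Theta(\mathbf p)$ be the value of $\sigma_2(0)$ for $\omega_{\mathbf p}$. Then $\Theta(\mathbf p_0)=\frac12$ and $\partial_x\Theta(\mathbf p_0)=-\frac14$.

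Fix $\epsilon>0$ so small that the following hold whenever $\|\omega-\omega_0\|\le\epsilon$. The vectors $X(0)$ and $Y(0)$ are within $0.1$ of the values above. The matrix $d\sigma(0)$ is invertible, and it maps the $\epsilon$-disc about $(0,8)$ into $\{u:|u_1|,|u_2|>1\}$.

Next choose positive constants $\kappa_2,\eta_2,\kappa_1,\eta_1$ in this order, each sufficiently small in terms of $\epsilon$ and the preceding ones. Define
$$\mathcal K=\big\{\omega\in\mathcal A:\ \|\omega-\omega_0\|\le\epsilon,\ \ \eta_1\le\sigma_1(0)\le3\eta_1,\ \ \eta_2\le\sigma_2(0)-\tfrac12\le3\eta_2\big\}.$$
This set is compact. For $\omega\in\mathcal K$, a rational value of $\sigma_i(0)$ has denominator at least $1/(6\eta_i)\ge1/\kappa_i$.

By (F1) and (F2), there is a point
$$\mathbf p_1=(2\eta_1,8,x_1,5,0,0)\quad\text{with}\quad\omega_{\mathbf p_1}\in\operatorname{int}\mathcal K.\tag{6}$$
The coordinates of $X(0)$ and $Y(0)$ have a positive lower bound on $\mathcal K$. So we can fix a square $Q=[0,\delta_0]^2$ such that $\omega(t)$ is a nonzero, nonnegative length vector for all $\omega\in\mathcal K$ and $t\in Q$.

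**Proposition 6.** Every $\omega\in\mathcal K$ has a finite family of children $(\phi,\omega')$ such that:

1. each $\omega'$ lies in $\operatorname{int}\mathcal K$, and each $\|d\phi\|<\frac12$;
2. the sets $\phi(Q)$ are pairwise disjoint and lie in $\operatorname{int}Q$;
3. $\sum m(\phi)>2$.

*Proof.* Fix $\omega$ and let $N$ be large. Implied constants are independent of $\kappa_i$ and $\eta_i$ unless they carry the subscript $\omega$.

*Step 1: choosing fractions.* Let $\Omega$ be the open disc of radius $\eta_1/2$ about $(2\eta_1,8)$. Choose a compact rectangle $J_1\times J_2\subset d\sigma(0)\Omega$ with nonempty interior.

Lemma 5 gives $\gtrsim_\omega N^2$ pairs of reduced fractions
$$p_i/q_i\in\sigma_i(0)+J_i/N,\qquad N\lesssim_\omega q_i\le\kappa_iN\qquad(i=1,2).$$
By the inverse function theorem, each pair equals $\sigma(t_0)$ for some $t_0\in\Omega/N$. We construct one child for each pair.

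*Step 2: choosing matrices.* We take
$$U=\begin{pmatrix}p_1&p_1'\\q_1&q_1'\end{pmatrix},\qquad V=\begin{pmatrix}p_2&p_2'\\q_2&q_2'\end{pmatrix},$$
nonnegative and of determinant one. Here $q_i'$ may be any positive integer in a certain residue class modulo $q_i$. Define $\mathbf p$ by
$$(a,b)=Nt_0,\quad x=\frac{NX_2(0)}{q_1'},\quad y=\frac{NY_2(0)}{q_2'},\quad \xi=\frac{q_1}{q_1'},\quad\zeta=\frac{q_2}{q_2'} .$$

First choose $q_2'$ within $q_2$ of $NY_2(0)/5$. Then $y=5+O(\kappa_2)$ and $\zeta=O(\kappa_2)$. By (F2) and the implicit function theorem, there is $x^*=11+O(\kappa_2)$ with
$$\Theta(a,b,x^*,y,0,\zeta)=\tfrac12+2\eta_2 .$$
Now choose $q_1'$ within $q_1$ of $NX_2(0)/x^*$. Then $x=x^*+O(\kappa_1)$ and $\xi=O(\kappa_1)$. Note that $q_i'\asymp N$ and $q_i'>\kappa_iN$.

With these choices,
$$\|\omega_{\mathbf p}-\omega_0\|=O(\kappa_2),\qquad\Theta(\mathbf p)=\tfrac12+2\eta_2+O(\kappa_1).$$
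By (F1), the first slope of $\omega_{\mathbf p}$ at $0$ lies in $[1.3\eta_1,2.8\eta_1]$. So all these $\omega_{\mathbf p}$ lie in one compact subset of $\operatorname{int}\mathcal K$.

*Step 3: the child.* Write
$$NW_{U,V}^{-1}\,\omega(t)=\big(Nt,\ (s_1,\tilde x),\ (s_2,\tilde y)\big).$$
Then
$$s_1=N\big(q_1'X_1(t)-p_1'X_2(t)\big),\qquad q_1s_1+q_1'\tilde x=NX_2(t),$$
and similarly for $s_2$ and $\tilde y$. Since $p_i'/q_i'=\sigma_i(0)+O(1/N)$, the affine map $t\mapsto s$ has linear part
$$N\operatorname{diag}\big(q_1'X_2(0),\,q_2'Y_2(0)\big)\,\big(d\sigma(0)+O(1/N)\big).$$
Both its singular values are $\asymp N^2$. Also $s(t_0)=(NX_2(t_0)/q_1,\ NY_2(t_0)/q_2)=O_\omega(1)$.

Thus $t-t_0$, as an affine function of $s$, has coefficients $O_\omega(N^{-2})$. It follows that $NW_{U,V}^{-1}\omega$, reparametrized by $s$, equals $\Pi_{\mathbf p}+O_\omega(1/N)$. So for large $N$ the child exists, and
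$$\omega'=\omega_{\mathbf p}+O_\omega(1/N)\in\operatorname{int}\mathcal K,\qquad m(\phi)\asymp\|d\phi\|\asymp N^{-2}.$$
Moreover, $\phi(Q)$ lies within $O_\omega(N^{-2})$ of $t_0$, and hence in $\operatorname{int}Q$.

*Step 4: disjointness and divergence.* By (5), on $\phi(Q)$ the vectors $U^{-1}X$ and $V^{-1}Y$ are nonnegative. So on that set $\sigma_i$ lies in the Farey interval $[p_i'/q_i',\,p_i/q_i]$. The only fraction in this interval with denominator at most $\kappa_iN$ is its right endpoint. Hence different pairs of fractions give disjoint sets $\phi(Q)$.

Now let $N$ run through large powers of two. Different values of $N$ also give disjoint sets, because $7<Nt_2<9$ on $\phi(Q)$. Each $N$ contributes $\gtrsim_\omega N^2\cdot N^{-2}=1$ to $\sum m(\phi)$. So finitely many values of $N$ make the sum exceed $2$. ∎

### 4.2. The Cantor sets

**Proposition 7.** There is $\varepsilon_0>0$ such that for every $\omega\in\mathcal K$,
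$$\mathcal H^{1+\varepsilon_0}\{t\in Q:\omega(t)\in\Lambda_{\pi_0}\}>0 .$$

*Proof.* For a fixed finite list of triples $(N,U,V)$, the conclusions of Proposition 6 are open conditions on $\omega$. By compactness, we can assign such a family to every $\omega\in\mathcal K$ with uniform bounds: for some $\rho\in(0,1)$, all $m(\phi)\ge\rho$, and the sets $\phi(Q)$ in a family are at least $\rho$ apart.

Define $\varepsilon_0$ by $\rho^{\varepsilon_0}=\frac12$, and put $\nu=1+\varepsilon_0$. Then every family satisfies $\sum m(\phi)^\nu\ge1$.

Starting from $\omega$, take children repeatedly. An infinite branch $(\phi_k,\omega^{(k)})_{k\ge1}$ determines a single point $t\in\bigcap_k\phi_1\cdots\phi_k(Q)$. Put $t^{(k)}=(\phi_1\cdots\phi_k)^{-1}t\in Q$, with $t^{(0)}=t$ and $\omega^{(0)}=\omega$. By (5),
$$\omega^{(k-1)}(t^{(k-1)})=N_k^{-1}W_{U_k,V_k}K\,\omega^{(k)}(t^{(k)}).$$
These length vectors are nonnegative and nonzero. Products of two consecutive matrices are positive, so all the vectors are positive and $\omega(t)\in\Lambda_{\pi_0}$.

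Let $Z$ be the set of these points $t$. Define a probability measure $\mu$ on $Z$ by dividing the mass of each node among its children in proportion to $m(\phi)^\nu$. A node $\phi_1\cdots\phi_k(Q)$ then has mass at most $\prod m(\phi_i)^\nu$. In particular $\mu$ has no atoms.

Let $Z'\subset Z$ contain at least two points, and take the deepest node containing $Z'$. Then $Z'$ meets two of its children, so $\operatorname{diam}Z'\ge\rho\prod m(\phi_i)$. Hence $\mu(Z')\le(\operatorname{diam}Z'/\rho)^\nu$, and $\mathcal H^\nu(Z)>0$. ∎

Apply Proposition 7 to the parallel planes $\omega_{\mathbf p_1}+(0,z)$, with $z$ in a small ball of $\mathbb R^4$. The slicing inequality [Ma, Theorem 7.7] says that for any set $Z\subset\mathbb R^6$ and any Lipschitz map $g:Z\to\mathbb R^4$,
$$\int^*\mathcal H^\nu\big(g^{-1}(z)\big)\,dz\le C_g\,\mathcal H^{\nu+4}(Z).$$
It gives $\dim_H\Lambda_{\pi_0}\ge5+\varepsilon_0$. Since $\Lambda_{\pi_0}$ is a cone, Lemma 4 yields $\dim_HMF_6\ge4+\varepsilon_0$. ∎

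## 5. Proof of Theorem C for $n=6$

The upper bound is part of Theorem A. For the lower bound we use
$$\pi_1=\begin{pmatrix}B&C&A&D&E&F\\ D&C&B&F&\bar A&E\end{pmatrix}.$$
We work in length coordinates, with standard basis $\mathbf e_A,\dots,\mathbf e_F$.

**Step 1: an open family of planes meeting $\Lambda_{\pi_1}$.** Define the linear isomorphism
$$G(a,b,c,d,e,f)=(a+b,\ b-d,\ c,\ b,\ e,\ a+f).$$
Starting from $(\pi_1,G\lambda)$, make the left moves $D>B,C$, the right move $F>E$, the left moves $A>D,C,B$, and the left move $F>A$. The result is the permutation in line 3 of the bridge, with the same lengths $(a,\,b-d,\,c,\,d-c,\,e,\,f-e)$. Hence $GK\Lambda_{\pi_0}\subset\Lambda_{\pi_1}$.

By (6) and Proposition 7, every affine map $\Pi$ close to $\Pi_{\mathbf p_1}$ satisfies $\Pi(s)\in K\Lambda_{\pi_0}$ for some uniformly bounded $s$. The plane $\Pi_{\mathbf p_1}$ has directions $\mathbf e_D$ and $\mathbf e_E$, which $G$ maps to $-\mathbf e_B$ and $\mathbf e_E$.

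Take a small ball $\mathcal U$, with closure in $\mathbb R^6_+$, about a point where $G\Pi_{\mathbf p_1}$ meets $\Lambda_{\pi_1}$. We obtain constants $\epsilon_1,R>0$ with the following property.

> $(*)$ If $\lambda\in\mathcal U$, $\|v-\mathbf e_B\|<\epsilon_1$ and $\|w-\mathbf e_E\|<\epsilon_1$, then $\lambda+s_1v+s_2w\in\Lambda_{\pi_1}$ for some $|s_1|,|s_2|\le R$.

**Step 2: many loops.** We use two published facts about Rauzy induction at one end, for an irreducible permutation on $k$ letters without flips.

* The proportion of the simplex that follows a given path is the reciprocal of the product of the column sums of its matrix [V1, §5].
* There is $M>1$ with the following property. For any path with largest column sum $h$, a proportion at least $1/M$ of the parameters following it go on to follow an extension whose column sums all lie in $[h/M,Mh]$. See [Ke] and [AGY, Appendix A].

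Apply the second fact when the largest column sum first exceeds $N$, which happens for almost every parameter. At that moment it is at most $2N$. Together with the first fact, this gives $\gtrsim N^k$ paths, none a prefix of another, with all column sums $\asymp N$.

We apply this to left induction on $\binom{B\,C\,D}{D\,C\,B}$ and to right induction on $\binom{E\,F}{F\,E}$. After at most one more move, each path is a loop. We obtain $\gtrsim N^3$ loops with matrices $W_1$, and $\gtrsim N^2$ loops with matrices $W_2$.

**Step 3: contracted directions.** Put $\tau=W_1^{-1}(1,0,-1)^{\mathsf T}$ and $h=(1,2,1)W_1$. We claim that
$$\tau_B>0>\tau_D,\qquad (h_B,h_C,h_D)=(-\tau_C-\tau_D,\ \tau_B-\tau_D,\ \tau_B+\tau_C).\tag{7}$$
This holds for the empty loop. Every loop is a concatenation of loops
$$B>D,\quad (C>B)^i,\quad B>C\qquad(i\ge0)$$
and of the same loops with $B$ and $D$ interchanged. Assuming (7), the displayed loop acts by
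$$\tau\mapsto(\tau_B+h_B+ih_C,\ \tau_C-ih_C,\ \tau_D),\qquad h\mapsto(h_B+ih_C,\ h_B+(i+1)h_C,\ h_C).$$
This preserves (7). The other case follows from the symmetry $\tau\mapsto-(\tau_D,\tau_C,\tau_B)$. So the claim holds, and it gives $\|\tau\|=O(N)$ and $h_B\asymp N$.

Append $j$ copies of the loop $B>D,C$. This replaces $\tau$ by $\tau+jh_B\mathbf e_B$. So the vector
$$v=\mathbf e_B+\frac{\tau}{jh_B}=\mathbf e_B+O(1/j)$$
is mapped by the new matrix to $(1,0,-1)^{\mathsf T}/(jh_B)=O(1/N)$.

Similarly, $W_2^{-1}(1,-1)^{\mathsf T}=(h_F,-h_E)^{\mathsf T}$, where $h_E,h_F$ are the column sums of $W_2$. Appending $j$ copies of $E>F$ gives a vector $w=\mathbf e_E+O(1/j)$ whose image under the new matrix is $O(1/N)$.

Fix $j$, independent of $N$, so large that $v$ and $w$ satisfy the hypotheses of $(*)$. The column sums of the extended loops are still $\asymp N$.

**Step 4: volume.** These loops lift to loops at $\pi_1$. Follow each left move $D>C$ by $D>A$, and each right move $F>E$ by $F>A$. Indeed, under $D>B$, $D>C$ and $D>A$, the beginning of the top row runs through
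$$BCAD\to CABD\to ABCD\to BCAD,$$
and the other left moves do not change the top row. Under $F>E,A$, the end of the bottom row returns to $F\bar AE$.

Perform a lifted left loop and then a lifted right loop, and let $W$ be the resulting matrix. The letter $A$ never wins, so columns $B,\dots,F$ of $W$ are those of the two smaller matrices. Column $A$ is at most $\mathbf e_A$ plus the sum of columns $C$ and $E$. Consequently
$$|W\lambda|\asymp N\quad(\lambda\in\mathcal U),\qquad \|Wv\|,\ \|Ww\|=O(1/N).$$

By $(*)$ and the inclusion $W\Lambda_{\pi_1}\subset\Lambda_{\pi_1}$, every point of $N^{-1}W\mathcal U$ lies within $O(N^{-2})$ of $\Lambda_{\pi_1}$. There are $\gtrsim N^5$ such sets. They are pairwise disjoint by the prefix condition, and each has volume $N^{-6}\operatorname{vol}\mathcal U$.

Their union therefore has volume $\gtrsim1/N$, and it lies in a region where $|\lambda|\asymp1$. Its radial projection to the simplex has measure $\gtrsim1/N$ and lies within $O(N^{-2})$ of $MF_6$. Taking $N$ to be a large constant multiple of $\delta^{-1/2}$ gives $\operatorname{Leb}(MF_6^\delta)\gtrsim\delta^{1/2}$. ∎

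## 6. More letters, and conventions

Let $n>6$. Subdividing one interval of a minimal six-letter exchange into $n-5$ pieces gives a minimal $n$-letter exchange. So $MF_n$ contains the preimage of the six-letter minimal set under the linear map that adds up the lengths of the pieces.

Locally, this preimage is a product with $\mathbb R^{n-6}$. Hence $\dim_HMF_n\ge(4+\varepsilon_0)+(n-6)$, which completes Theorem B.

For Theorem C, note that every point of $MF_6^\delta$ has an interval of length at least $\frac16$. The subdivisions of that interval form a set whose $(n-6)$-dimensional volume is bounded below, and they lie within $O(\delta)$ of $MF_n$. Fubini's theorem gives $\operatorname{Leb}(MF_n^\delta)\gtrsim\delta^{1/2}$. ∎

**Remark.** Some authors, for example [LS], also require that no orbit terminate in both directions. The theorems remain true with this convention. Only the lower bounds need comment.

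Every orbit meets the interval induced by a Rauzy move. In our six-letter examples, a finite orbit would therefore eventually give a common point of $S$ and $S'$ at the irreducible permutation $\pi_0$. This forces a rational relation among the lengths. On almost every plane used above, such relations hold only on countably many lines, which are $\mathcal H^{1+\varepsilon_0}$-null and can be discarded. Finally, almost every choice of subdivision points creates no new finite orbit.
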